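\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\pa{\partial}
\def\rhob{\widetilde{\rho}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\Hb{\overline{H}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hydrodynamic limit of look-ahead traffic]{On the hydrodynamic limit of traffic automata with nonlocal look-ahead interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76A30, 35L65, 60K35, 35F21.}
\keywords{traffic flow, nonlocal conservation law, second-order model, exclusion process, hydrodynamic limit}

\begin{abstract}
We determine the hydrodynamic limit of the stochastic traffic automaton with Arrhenius look-ahead rates, in which a car advances $J$ cells at a time. The limit holds for all times, through shocks and vacuum. For $J=1$ it is the nonlocal equation derived formally by Sopasakis and Katsoulakis in 2006.

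For $J\ge2$ the formally derived first-order equation is not the limit. The limit is a second-order Aw-Rascle-Zhang (ARZ) system with a nonlocal look-ahead factor. We prove that this system is globally well-posed for all physical data of finite mass, and that the automaton converges to it at rate $N^{-1/4}\log N$. If the look-ahead distance is large but not macroscopic, the limit is a local $2\times2$ system of ARZ type.

The proofs reduce the automaton and the system to a single height function, and use a pathwise comparison principle that allows the jump rates to depend on the whole configuration.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Macroscopic traffic flow models}
A first-order traffic model is a conservation law $\pa_t\rho+\pa_x(\rho u)=0$ in which the density determines the velocity. The standard choices are $u=1-\rho$, which gives the Lighthill-Whitham-Richards model \cite{LW,Ri}, and Pipes' law $u=(1-\rho)^J$ \cite{Pi}. In a second-order model each car also carries a marker $\psi$:
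\begin{equation}\label{eq:GARZ}
 \pa_t\rho+\pa_x(\rho u)=0,\qquad \pa_t\psi+u\pa_x\psi=0,\qquad u=U(\rho,\psi).
\end{equation}
The Aw-Rascle-Zhang (ARZ) model \cite{AR,Zh} has $u=\psi+U(\rho)$. Other closures are known as generalized ARZ models \cite{FHS}.

\subsection{Nonlocal traffic flow models}
Drivers also react to distant traffic. A widely studied description of this effect is
\begin{equation}\label{eq:first}
 \pa_t\rho+\pa_x\big(\rho(1-\rho)^Je^{-\rhob}\big)=0,\qquad \rhob(t,x)=\int_0^\infty w(z)\rho(t,x+z)\,dz,
\end{equation}
where, throughout this paper,
\begin{equation}\label{eq:w}
 w:[0,\infty)\to[0,\infty)\ \text{ is non-increasing.}
\end{equation}
Sopasakis and Katsoulakis \cite{SK} introduced \eqref{eq:first} for $J=1$, and Sun and Tan \cite{ST} for general $J$. See \cite{CG} for entropy solutions, \cite{LL,CLY} for shock formation, and \cite{LT,HT1} for sharp critical thresholds.

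Hamori and Tan \cite{HT2} proposed the second-order extension $u=\psi+U(\rho)e^{-\rhob}$. They constructed local smooth solutions, and global ones for subcritical data when $w\equiv1$. They also pointed out how little is known about uniqueness of weak solutions for nonlocal systems. Other nonlocal versions of \eqref{eq:GARZ}, and their local limits for exponential kernels, are analyzed in \cite{MS,ACCGK}. ARZ models have been derived from deterministic follow-the-leader systems \cite{AKMR,CFGG}, in which the marker is part of the microscopic model from the start.

\subsection{The look-ahead automaton}
Equation \eqref{eq:first} comes from the following Markov process \cite{SK,ST}. Fix integers $J,L\ge1$. Cars occupy sites $x_1<\dots<x_n$ of $\Z$. If the $J$ sites in front of car $i$ are empty, then
\begin{equation}\label{eq:rate}
 x_i\to x_i+J\quad\text{at rate}\quad \frac1J\exp\Big(-\frac1L\sum_{l>i}w\Big(\frac{x_l-x_i}{L}\Big)\Big).
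\end{equation}
One obtains \eqref{eq:first} by rescaling space and time by $N=L\to\infty$ and \emph{assuming} that distinct sites remain independent. To our knowledge this derivation has remained formal. Simulations at finite $L$ show strong correlations \cite{HST}. Stationary states of related processes are studied in \cite{NNT}.

The classical theory of hydrodynamic limits beyond shocks \cite{Re1,Se} concerns attractive processes. It allows rates that are prescribed functions of position or height \cite{CR,Ba,BuGS}. The automaton is not attractive, because an extra car slows down the cars behind it, and its rates depend on the solution. The limit for long-range interactions in \cite{GL} is diffusive and has no shocks. For systems of conservation laws, limits beyond shocks are known in few cases. A well-known one is the Leroux system \cite{FT}, obtained along subsequences by adding fast stirring to the dynamics.

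\subsection{An ARZ model as the hydrodynamic limit}
We prove that the limit of the automaton is
\begin{equation}\label{eq:NARZ}
 \begin{cases}
  \pa_t\rho+\pa_x(\rho u)=0,\\
  \pa_t\psi+u\pa_x\psi=0,\\
  u=\Big(1-\dfrac{J\rho}{1+\rho\psi}\Big)e^{-\rhob},\qquad 0\le\psi\le J-1.
 \end{cases}
\end{equation}
For $J=1$ we have $\psi\equiv0$, and this justifies the model of \cite{SK}. For $J\ge2$ every headway is conserved modulo $J$, and $\psi$ is the local average of the conserved residues. We show that \eqref{eq:first} then fails immediately, even if the sites are independent at time zero. Thus identical drivers with no velocity variable produce a nonlocal ARZ model. It has the structure proposed in \cite{HT2}, with the marker inside the local factor of the velocity. When $1\ll L\ll N$, we obtain the corresponding local system.

The conserved residues are known in physics. After exchanging cars and holes, the moves in \eqref{eq:rate} are those of reconstituting $J$-mers, whose conservation laws and mapping to simple exclusion were found for dimers in \cite{MBD,BaGS}. We use this mapping together with a continuum counterpart, in the spirit of \cite{Wa}, which turns \eqref{eq:NARZ} into a nonlocal Hamilton-Jacobi equation.

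Viscosity solutions were applied to random growth in \cite{Re2}, and our regularization of them follows the error analysis of monotone schemes \cite{CL2}. The additional difficulty is the feedback from the configuration to the rates. We resolve it by an estimate whose error depends on the Poisson clocks alone, so that it holds for all rates at once. In the local regime we cannot control the rates everywhere. We show that a one-sided bound is enough, at the points where the height touches a barrier, and that \eqref{eq:w} supplies this bound.

\subsection{Outline of the paper}
Section \ref{sec:results} states the results. Section \ref{sec:gwp} develops the well-posedness theory. Sections \ref{sec:nonlocal} and \ref{sec:local} prove the nonlocal and local limits. Section \ref{sec:fail} shows that the first-order closure fails. The main probabilistic estimate is proved in the Appendix.

\subsection*{Notation}
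We write $\|\cdot\|$ for the supremum norm in the space variable, and $\|\cdot\|_1$ for the norm of $L^1(0,m)$, where $m$ is the total mass. Constants $C$ may depend on $J$, $w$, $m$, the final time $T$, and the Lipschitz constants of the coefficients in use. They never depend on $N$ or $L$. A statement containing $\pm$ is to be read with all upper signs or all lower signs.

\section{Statement of Main Results}\label{sec:results}

With $q=\rho\psi$, the conservative form of our system is
\begin{equation}\label{eq:main}
 \pa_t\rho+\pa_x(\rho u)=0,\qquad \pa_tq+\pa_x(qu)=0,\qquad \theta:=\frac{J\rho}{1+q}.
\end{equation}
The \emph{nonlocal model} has $u=(1-\theta)e^{-\rhob}$. The \emph{local model} has $u=(1-\theta)e^{-\bar w\rho}$; whenever we consider it, $w$ vanishes on $(1,\infty)$ and $\bar w=\int_0^1w$. The measurable initial data $(\rho_0,q_0)$ always satisfy:
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
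 \item\label{A1} Finite mass: $0<m:=\int_\R\rho_0\,dx<\infty$.
 \item\label{A2} Physical range: $\rho_0\ge0$, $\ 0\le q_0\le(J-1)\rho_0$, and $J\rho_0\le1+q_0$.
\end{enumerate}
Condition \eqref{A2} says that $0\le\psi_0\le J-1$ and $0\le\theta_0\le1$. It implies $\rho_0\le1$. Vacuum and infinite total variation are allowed.

A \emph{weak solution} is a distributional solution $(\rho,q)\in L^\infty(0,\infty;L^1(\R))$ that takes values in the range \eqref{A2}, is weakly-$*$ continuous in time, and attains the data. We set
\[
 M(t,x)=\int_{-\infty}^x\rho(t,y)\,dy,\qquad Q(t,x)=\int_{-\infty}^xq(t,y)\,dy.
\]
By \eqref{A2}, $Q_0=B(M_0)$ for a Lipschitz function $B$ on $[0,m]$. Its derivative $\Psi=B'\in[0,J-1]$ is the marker as a function of the car label. We extend $\Psi$ to $[0,\infty)$ by a constant in $[0,J-1]$, continuously if $\Psi$ is continuous, and extend $B$ accordingly. For the local model we sometimes assume:
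\begin{enumerate}[label=(A3),ref=A3]
 \item\label{A3} Regular marker: $\Psi$ is Lipschitz.
\end{enumerate}
This corresponds to the bound on $\psi_0'/\rho_0$ assumed in \cite{HT2}. It is automatic when $J=1$.

To treat the two models together, define a coefficient $a$ and a slowdown factor $S$ by
\[
 \begin{array}{lll}
 a=\rhob,& S(a,\theta)=e^{-a}&\text{(nonlocal model)},\\[2pt]
 a=\Psi(M),\quad& S(a,\theta)=\exp\big(-\frac{\bar w\theta}{J-a\theta}\big)\quad&\text{(local model)},
 \end{array}
\]
and put $F(a,\theta)=\frac1J\theta(1-\theta)S(a,\theta)$. The coefficient $a$ is Lipschitz in the nonlocal model, and in the local model under \eqref{A3}. In these cases an \emph{entropy solution} is a weak solution such that, for every $k\in[0,1]$,
\begin{multline}\label{eq:entropy}
 \pa_t\Big(\frac{1+q}J|\theta-k|\Big)+\pa_x\Big(\frac{qu}J|\theta-k|+\sgn(\theta-k)\big(F(a,\theta)-F(a,k)\big)\Big)\\
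 +\sgn(\theta-k)\,\pa_xF(a,k)\le0
\end{multline}
in distributions on $[0,\infty)\times\R$, with the initial term included. For $J=1$ this is Kruzhkov's condition.

\begin{theorem}[Global well-posedness]\label{thm:gwp}
Assume \eqref{eq:w}, \eqref{A1} and \eqref{A2}.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item The nonlocal model has a unique global entropy solution. Any two entropy solutions satisfy
 \[
  \|(M-\hat M)(t)\|+\|(Q-\hat Q)(t)\|\le Ce^{Ct}\big(\|M_0-\hat M_0\|+\|Q_0-\hat Q_0\|\big).
 \]
 \item Under \eqref{A3}, the local model has a unique global entropy solution.
 \item For general $\Psi$, take Lipschitz functions $\Psi^\nu$ with values in $[0,J-1]$ and $\|\Psi^\nu-\Psi\|_1\to0$. Let $B^\nu(y)=\int_0^y\Psi^\nu$, and define data by
 \[
  M_0^\nu\big(x+(B-B^\nu)(M_0(x))\big)=M_0(x),\qquad Q^\nu_0=B^\nu(M^\nu_0).
 \]
 The primitives of the corresponding entropy solutions of the local model converge uniformly to those of a weak solution with data $(\rho_0,q_0)$. This solution does not depend on the choice of $\Psi^\nu$.
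\end{enumerate}
\end{theorem}

We call the solution in (iii) the \emph{admissible solution}. Under \eqref{A3} it is the entropy solution.

We turn to the automaton. Its initial configuration may be random and depends on the scaling parameter $N\ge2$. With the convention $x_0=0$, define
\begin{equation}\label{eq:b}
 b_i\in\{0,\dots,J-1\},\qquad b_i\equiv x_{i-1}-x_i\pmod J,\qquad 1\le i\le n,
\end{equation}
and $b_i=0$ for $i>n$. These numbers do not change in time. Set
\[
 M^N(t,x)=\frac1N\#\{i:x_i(Nt)\le Nx\},\qquad Q^N(t,x)=\frac1N\sum_{i:\,x_i(Nt)\le Nx}b_i,
\]
where $i$ runs over $1,\dots,n$. We measure the error by
\[
 \mathcal E_N(T)=\sup_{t\le T}\big(\|(M^N-M)(t)\|+\|(Q^N-Q)(t)\|\big),\qquad \delta_N=\mathcal E_N(0).
\]
Our main theorem is the following.

\begin{theorem}[Nonlocal hydrodynamic limit]\label{thm:nonlocal}
Let $J\ge1$ and $L=N$. Assume \eqref{eq:w}, \eqref{A1} and \eqref{A2}, and let $(\rho,q)$ be the entropy solution of the nonlocal model. For every $T>0$ and every initial law of the automaton,
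\[
 \E\,\mathcal E_N(T)\le C\big(\E\,\delta_N+N^{-1/4}\log N\big).
\]
\end{theorem}

When $L\ll N$, a driver sees the residues on a scale smaller than $N$, so we need their local averages to converge. For an integer $K\ge1$ let
\[
 \Psi^{N,K}(y)=\frac1K\sum_{sK<i\le(s+1)K}b_i\qquad\text{if } sK\le Ny<(s+1)K,\quad s=0,1,\dots
\]
\begin{enumerate}[label=(A4),ref=A4]
 \item\label{A4} Convergence of markers: $\lim_{K\to\infty}\limsup_{N\to\infty}\E\|\Psi^{N,K}-\Psi\|_1=0$.
\end{enumerate}

\begin{theorem}[Local hydrodynamic limit]\label{thm:local}
Let $w$ satisfy \eqref{eq:w} and vanish on $(1,\infty)$. Assume \eqref{A1} and \eqref{A2}, and let $(\rho,q)$ be the admissible solution of the local model. Suppose that $\E\,\delta_N\to0$, that \eqref{A4} holds, and that $L\to\infty$ with $L/N\to0$. Then $\E\,\mathcal E_N(T)\to0$ for every $T>0$.

For $J=1$ the limit is the entropy solution of $\pa_t\rho+\pa_x(\rho(1-\rho)e^{-\bar w\rho})=0$, and for all $2\le L\le N$,
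\[
 \E\,\mathcal E_N(T)\le C\big(\E\,\delta_N+\sqrt{L/N}+L^{-1/3}\log L\big).
\]
\end{theorem}

Finally, consider the \emph{independent data} used in the formal derivations: the sites $k\in\Z$ are occupied independently, with probabilities $N\int_{(k-1)/N}^{k/N}\rho_0$. Define
\[
 \psi_*(\rho)=\frac{J}{1-(1-\rho)^J}-\frac1\rho,\qquad 0<\rho\le1.
\]

\begin{theorem}[Failure of the first-order closure]\label{thm:fail}
Let $0\le\rho_0\le1$ satisfy \eqref{A1}.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item The independent data satisfy $\E\,\delta_N\to0$ and \eqref{A4}, with $q_0=\rho_0\psi_*(\rho_0)$.
 \item Let $J\ge2$ and $L=N$, and let $\rho_0$ be continuous and vanish at infinity. Then there is no $T>0$ for which the limiting density of the automaton is a distributional solution of \eqref{eq:first} on $(0,T)\times\R$.
\end{enumerate}
\end{theorem}

\begin{remark}
The identity $1-\theta=(1-\rho)^J$ holds exactly on the curve $\psi=\psi_*(\rho)$. So \eqref{eq:first} gives the correct flux for homogeneous independent states, which is consistent with the averaged fluxes reported in \cite{ST}. The dynamics leaves this curve as soon as a car changes its local density. For example, take $w=0$, $J=2$, and a full queue at a light that turns green. Then $\psi\equiv1$ and the flux is $\rho(1-\rho)/(1+\rho)$. The queue starts to discharge at the maximal flux $3-2\sqrt2\approx0.172$, while \eqref{eq:first} predicts $4/27\approx0.148$.
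\end{remark}

\begin{remark}
In Theorem \ref{thm:local}, $L$ may grow arbitrarily slowly, and contact discontinuities are allowed. Without \eqref{A3} we characterize the limit by approximation, and we do not prove a characterization by entropy inequalities. We do not treat bounded $L$, or the additive closure of \cite{HT2}. We work on the line, whereas \cite{SK,ST} use a ring.
\end{remark}

\section{Global well-posedness}\label{sec:gwp}

\subsection{Reduction to a Hamilton-Jacobi equation}
For a bounded, non-decreasing, right-continuous function $M$, let $\mathcal W[M](x)=\int_{(x,\infty)}w(y-x)\,dM(y)$, so that $\rhob=\mathcal W[M]$. By \eqref{eq:w},
\begin{equation}\label{eq:layer}
 w=\int_0^{w(0)}\mathbf 1_{\{w>s\}}\,ds,
\end{equation}
and $\{w>s\}$ is an interval with endpoints $0$ and $z(s)\in[0,\infty]$. Therefore
\begin{equation}\label{eq:W}
 \|\mathcal W[M]-\mathcal W[\hat M]\|\le2w(0)\|M-\hat M\|.
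\end{equation}
Since $\mathcal W$ commutes with translations, $\mathcal W[M]$ is Lipschitz whenever $M$ is.

\begin{lemma}\label{lem:marker}
For a weak solution of either model, $M$ and $Q$ are Lipschitz, $\pa_tM=-\rho u$, $\pa_tQ=-qu$, and $Q=B(M)$.
\end{lemma}
\begin{proof}
The distribution $\pa_tM+\rho u$ does not depend on $x$. Translating a test function to $x=-\infty$ shows that it vanishes. The same argument applies to $Q$. Since $0\le u\le1$, we get $M_0(x-t)\le M(t,x)\le M_0(x)$, so mass is conserved.

The bound $0\le q\le(J-1)\rho$ gives $Q(t)=B_t(M(t))$ for some Lipschitz function $B_t$ on $[0,m]$. For $\phi\in C^1$, the function $\phi(M)$ is Lipschitz and $(\pa_t+u\pa_x)\phi(M)=0$ a.e. Testing the $q$-equation with it shows that $\int q\,\phi(M)\,dx=\int_0^m\phi\,dB_t$ is constant in time. Hence $B_t=B$.
\end{proof}

We introduce the coordinate
\[
 \xi=\Xi(t,x):=\frac{x+Q(t,x)}J,\qquad \frac1J\le\pa_x\Xi\le1,
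\]
and define the \emph{height} $H$ by $H(t,\Xi(t,x))=M(t,x)$. The data determine $H_0$. The original unknowns are recovered from
\begin{equation}\label{eq:dict}
 X(t,\xi)=J\xi-B(H(t,\xi)),\qquad M(t,X(t,\xi))=H(t,\xi),\qquad Q=B(M).
\end{equation}
Let $\mathcal H$ be the set of Lipschitz functions on $[0,\infty)\times\R$ with
\[
 H(0,\cdot)=H_0,\qquad 0\le\pa_\xi H\le1,\qquad -\pa_\xi H\le\pa_tH\le0.
\]
For any $H\in\mathcal H$, the function $H(t,\cdot)$ increases from $0$ to $m$ and $1\le\pa_\xi X\le J$. So \eqref{eq:dict} defines $M$ and $Q$, the function $M(t,\cdot)$ is $1$-Lipschitz, and $\Xi(t,\cdot)$ is the inverse of $X(t,\cdot)$. In the new coordinate the coefficient $a$ is
\[
 \mathcal A[H]=\mathcal W[M]\circ X\quad\text{(nonlocal model)},\qquad \mathcal A[H]=\Psi(H)\quad\text{(local model)}.
\]
The values of $\Psi$ on a null set are irrelevant, since $\nabla H=0$ a.e.\ on its preimage and $F(a,0)=0$.

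\begin{proposition}\label{prop:dict}
The relations \eqref{eq:dict} give a bijection between weak solutions and functions $H\in\mathcal H$ that satisfy
\begin{equation}\label{eq:HJ}
 \pa_tH+F(a,\pa_\xi H)=0
\end{equation}
a.e., with $a=\mathcal A[H]$. Under this bijection $\pa_\xi H=\theta$. When $a$ is Lipschitz, \eqref{eq:entropy} is equivalent to
\begin{equation}\label{eq:kruz}
 \pa_t|\theta-k|+\pa_\xi\big[\sgn(\theta-k)(F(a,\theta)-F(a,k))\big]+\sgn(\theta-k)\,\pa_\xi F(a,k)\le0,
\end{equation}
again with the initial term included.
\end{proposition}
\begin{proof}
Start from either $H\in\mathcal H$ or a weak solution, and put $\psi=\Psi(M)$. In both cases $(t,x)\mapsto(t,\Xi)$ is bi-Lipschitz and $\nabla Q=\psi\nabla M$ a.e. Differentiating $M=H(t,\Xi)$ gives
\[
 (J-\psi\,\pa_\xi H)\,\pa_xM=\pa_\xi H,\qquad (J-\psi\,\pa_\xi H)\,\pa_tM=J\pa_tH.
\]
With $\rho=\pa_xM$ and $q=\pa_xQ$, the first identity says that $\pa_\xi H=\theta$ and $\rho=\theta/(J-\psi\theta)$. Hence $u=(1-\theta)S(a,\theta)$. By the second identity, $\pa_tM=-\rho u$ if and only if $\pa_tH=-\theta u/J=-F(a,\theta)$. In that case $\pa_tQ=-qu$ as well. This proves the bijection.

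Lipschitz test functions are admissible by density. Composing them with $(t,\Xi)$ shows that, for bounded functions $\eta,\Phi,R$,
\[
 \pa_t\eta+\pa_\xi\Phi+R\le0\iff \pa_t(\eta\,\pa_x\Xi)+\pa_x(\Phi-\eta\,\pa_t\Xi)+R\,\pa_x\Xi\le0.
\]
Since $\pa_x\Xi=(1+q)/J$ and $\pa_t\Xi=-qu/J$, this transforms \eqref{eq:kruz} into \eqref{eq:entropy}.
\end{proof}

\subsection{The equation with a prescribed coefficient}
Extend $F$ smoothly to $\theta\in\R$, with compact support in $\theta$. We use two classical facts.

First, for bounded Lipschitz $a$ and $H_0$, equation \eqref{eq:HJ} has a unique viscosity solution \cite{CL1}, and two solutions satisfy
\begin{equation}\label{eq:CL}
 \|(H-\hat H)(t)\|\le\|H_0-\hat H_0\|+C\int_0^t\|(a-\hat a)(s)\|\,ds.
\end{equation}
The same estimate holds with the norms taken over the time slices of a backward cone of speed $\sup|\pa_\theta F|$.

Second, if $a$ is smooth with bounded derivatives, then $\pa_\xi H$ is the Kruzhkov solution of $\pa_t\theta+\pa_\xi F(a,\theta)=0$, because both arise from the same viscous approximation. It obeys the local comparison principle \cite{Kr}.

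Our coefficient is only Lipschitz, so we need the following extension. Its uniqueness statement is of the type proved in \cite{KR}.

\begin{lemma}\label{lem:scalar}
Let $a$ be bounded and Lipschitz, with $a\ge0$, and with $a\le J-1$ in the local case. The viscosity solution $H$ of \eqref{eq:HJ} belongs to $\mathcal H$, and $\theta=\pa_\xi H$ is the unique solution of \eqref{eq:kruz} with values in $[0,1]$. If $\theta_0\ge k>0$ near $\xi_*$, then $\theta\ge k/2$ a.e.\ near $(0,\xi_*)$.
\end{lemma}
\begin{proof}
Let $\omega(z)=\frac12(1+z^2)^{-3/2}$ and $\omega_\eps=\eps^{-1}\omega(\cdot/\eps)$, so that $|z\omega_\eps'(z)|\le3\omega_\eps(z)$. For two solutions $\theta,\hat\theta$ of \eqref{eq:kruz} with the same data, set
\[
 I_\eps(t)=\iint|\theta(t,\xi)-\hat\theta(t,\xi')|\,e^{-|\xi|}\omega_\eps(\xi-\xi')\,d\xi\,d\xi'.
\]
Apply Kruzhkov's doubling of variables. At equal times, the two entropy fluxes are bounded by $C|\theta-\hat\theta|$ and differ by at most $C|\xi-\xi'||\theta-\hat\theta|$. The sum of the two source terms is bounded by $C|\theta-\hat\theta|+C|\pa_\xi a(t,\xi)-\pa_\xi a(t,\xi')|$. Gr\"onwall's inequality gives, for a.e.\ $t\le T$,
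\begin{equation}\label{eq:double}
 I_\eps(t)\le CI_\eps(0)+C\int_0^T\!\!\iint|\pa_\xi a(s,\xi)-\pa_\xi a(s,\xi')|\,e^{-|\xi|}\omega_\eps(\xi-\xi')\,d\xi\,d\xi'ds.
\end{equation}
The right side tends to zero with $\eps$. This proves uniqueness.

Let $a^\nu$ be mollifications of $a$, with solutions $H^\nu$ and $\theta^\nu=\pa_\xi H^\nu$. The constants $0$ and $1$ are solutions, so $0\le\theta^\nu\le1$. As $0\le F(a,\theta)\le\theta$, we have $H^\nu\in\mathcal H$. By \eqref{eq:CL}, $H^\nu\to H$ uniformly on bounded time intervals, so $H\in\mathcal H$.

The functions $\pa_\xi a^\nu$ are uniformly bounded and converge in $L^1_{\rm loc}$. Thus \eqref{eq:double}, applied to the pair $(\theta^\nu,\theta^\nu)$, shows that $\theta^\nu-\omega_\eps*\theta^\nu\to0$ in $L^1_{\rm loc}$ as $\eps\to0$, uniformly in $\nu$. For fixed $\eps$, $\omega_\eps*\theta^\nu=\omega_\eps'*H^\nu$ converges locally uniformly. Hence $\theta^\nu\to\theta$ in $L^1_{\rm loc}$. Inequality \eqref{eq:kruz} passes to the limit whenever $\{\theta=k\}$ is a null set. The remaining $k$ follow by averaging the one-sided limits in $k$; at $k=0,1$ the source term vanishes and one limit suffices.

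Finally, $|\pa_\xi F(a^\nu,k)|\le Ck$, so $ke^{-Ct}$ is a subsolution for every $\nu$. Local comparison gives the last assertion.
\end{proof}

\subsection{Existence, uniqueness and stability}
\begin{proof}[Proof of Theorem \ref{thm:gwp}(i) and (ii)]
Consider two pairs $(H,B)$ and $(\hat H,\hat B)$ at a fixed time. Since $\hat M$ is $1$-Lipschitz, $|M(X)-\hat M(X)|\le|H-\hat H|+|X-\hat X|$. Hence \eqref{eq:dict} gives
\begin{equation}\label{eq:transfer}
 \|X-\hat X\|+\|M-\hat M\|+\|Q-\hat Q\|\le C\Big(\|H-\hat H\|+\max_{[0,m]}|B-\hat B|\Big).
\end{equation}
In the nonlocal model, \eqref{eq:W} shows that the right side also bounds the difference of the two coefficients. So in both models, for fixed $B$,
\[
 \|\mathcal A[H]-\mathcal A[\hat H]\|\le C\|H-\hat H\|.
\]
Applied to two time slices, this shows that $\mathcal A[H]$ is Lipschitz in $t$. It is Lipschitz in $\xi$ as a composition of Lipschitz functions.

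Map $H\in\mathcal H$ to the viscosity solution of \eqref{eq:HJ} with coefficient $\mathcal A[H]$. By Lemma \ref{lem:scalar} and \eqref{eq:CL}, this is a contraction of $\mathcal H$ for the complete metric $\sup_te^{-\Lambda t}\|(H-\hat H)(t)\|$, if $\Lambda$ is large. By Proposition \ref{prop:dict} and Lemma \ref{lem:scalar}, its fixed points correspond exactly to entropy solutions. This proves existence and uniqueness.

For stability, let $\delta=\|M_0-\hat M_0\|+\|Q_0-\hat Q_0\|$. Evaluating at $M_0(x)$ gives $|B-\hat B|\le J\delta$ on $[0,m]$, and evaluating at $\Xi(0,x)$ gives $\|H_0-\hat H_0\|\le\delta$. Now apply \eqref{eq:CL}, Gr\"onwall's inequality and \eqref{eq:transfer}.
\end{proof}

Part (iii) is proved in Section \ref{sec:local}.

\section{The nonlocal hydrodynamic limit}\label{sec:nonlocal}

In this section and the next, $t$ denotes microscopic time when it is an argument of the automaton.

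\subsection{Reduction of the automaton}
The discrete version of $\Xi$ is
\begin{equation}\label{eq:xi}
 \xi_i=\frac1J\Big(x_i+\sum_{l\le i}b_l\Big).
\end{equation}
By \eqref{eq:b}, $\xi_i\in\Z$ and $\xi_{i+1}-\xi_i=\lceil(x_{i+1}-x_i)/J\rceil\ge1$. Car $i$ is free to move exactly when the site $\xi_i+1$ is vacant, and a move increases $\xi_i$ by one. So $(\xi_i)$ is a nearest-neighbor exclusion process with configuration-dependent rates. Conversely, any increasing integers $\xi_i$ and any $b_i\in\{0,\dots,J-1\}$ define a configuration through \eqref{eq:xi}.

Let $h_t(y)=\#\{i:\xi_i(t)\le y\}$. If $y=\xi_i(t)$, let $r_t(y)\in[0,1]$ be the expression in \eqref{eq:rate}. We construct the process from independent unit-intensity Poisson processes of \emph{marks} $(t,\alpha)\in(0,\infty)\times[0,1]$, one for each $y\in\Z$, independent of the initial state. A site $y$ is \emph{active} if it is occupied and $y+1$ is vacant. At a mark of $y$, the height $h(y)$ drops by one if $y$ is active and $\alpha\le r_{t-}(y)$.

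For $H\in\mathcal H$, put
\[
 \Hb(t,y)=NH(t/N,y/N),\qquad D(t)=\sup_{y\in\Z}|h_t(y)-\Hb(t,y)|.
\]

\begin{lemma}\label{lem:transfer}
Let $H\in\mathcal H$, and define $X,M,Q$ by \eqref{eq:dict}. Then $D(0)\le C(N\delta_N+1)$, and at macroscopic time $s=t/N$,
\[
 \max_i\Big|\frac{x_i(t)}N-X\Big(s,\frac{\xi_i(t)}N\Big)\Big|+\|(M^N-M)(s)\|+\|(Q^N-Q)(s)\|\le C\Big(\frac{D(t)+1}N+\delta_N\Big).
\]
\end{lemma}
\begin{proof}
Up to the size of one jump, the distance between a counting function and a continuous non-decreasing function is controlled by their differences at the jump points and at $\pm\infty$. Here $|n/N-m|\le\delta_N$, so only the jump points matter.

Evaluating $M_0^N$ and $Q_0^N$ at $x_i(0)/N$ gives
\[
 \Big|\frac1N\sum_{l\le i}b_l-B\Big(\frac iN\Big)\Big|\le J\delta_N,\qquad \Big|\frac{\xi_i(0)}N-\Xi\Big(0,\frac{x_i(0)}N\Big)\Big|\le\delta_N.
\]
The second bound implies $|H_0(\xi_i(0)/N)-i/N|\le2\delta_N$, which controls $D(0)$. The first bound, together with \eqref{eq:xi} and $|\Hb(t,\xi_i)-i|\le D(t)$, controls $x_i/N-X$. Since $M$ is $1$-Lipschitz, this controls $M(s,x_i/N)-i/N$, and hence $M^N-M$. Finally, $|Q^N-B(M^N)|\le J\delta_N$.
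\end{proof}

\subsection{A pathwise comparison principle}
Fix an integer $\tau\ge2$ and put $t_j=j\tau$. A pair $(j,y)$, with $j\ge0$ and $y\in\Z$, is called a \emph{block}. It is \emph{calm} if
\[
 h_{t_j}(y')-h_{t_{j+1}}(y')\le24\tau\qquad\text{for }|y'-y|\le25\tau^2.
\]
Given a sign and an affine function $\ell(y')=A+p(y'-y)$, a \emph{contact} is a pair $(t,y')$ such that $y'$ is occupied at time $t$ and
\[
 t_j\le t\le t_{j+1},\qquad |y'-y|\le24\tau,\qquad \pm\big(h_t(y')-\ell(y')\big)\ge-24\tau.
\]

\begin{lemma}[Block estimate]\label{lem:block}
There are random variables $\zeta_{j,y}\ge0$, depending only on the marks with times in $(t_j,t_{j+1}]$, with $\E\exp(\zeta_{j,y}/\sqrt\tau)\le C\tau^2$, such that almost surely the following holds for all $A\in\R$, $p,\gamma\in[0,1]$ and $\sigma\ge0$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $\pm(h_{t_j}(y')-\ell(y'))\le0$ for $|y'-y|\le24\tau$;
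 \item if the block is calm, then $\pm(r_t(y')-\gamma)\ge-\sigma$ at every contact.
\end{enumerate}
Then
\[
 \pm\big(h_{t_{j+1}}(y)-A+\tau\gamma\,p(1-p)\big)\le\tau\sigma+\zeta_{j,y}.
\]
\end{lemma}

The proof is in the Appendix. Because the lemma is pathwise, its parameters may depend on the whole trajectory. We now iterate it.

\begin{proposition}[Comparison principle]\label{prop:comparison}
Let $H\in\mathcal H$ be the viscosity solution of \eqref{eq:HJ}, with $a$ as in Lemma \ref{lem:scalar}. Let $2\le\tau\le\min\{\lambda,2N^{2/3}\}$, and put $\gamma_{j,y}(p)=\frac1JS(a(t_j/N,y/N),p)$. Suppose that a constant $C_0$ and a random variable $\sigma\ge0$ have the following property. Whenever $t_j\le NT$, the block $(j,y)$ is calm, $p\in[0,1]$, and
\begin{equation}\label{eq:parabola}
 \pm\big(h_{t_j}(y')-\ell(y')\big)\le\frac{(y'-y)^2}{2\lambda}\qquad\text{for }|y'-y|\le25\tau^2,
\end{equation}
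every contact satisfies
\begin{equation}\label{eq:ratecond}
 \pm\big(r_t(y')-\gamma_{j,y}(p)\big)\ge-\sigma_j,\qquad \sigma_j:=\sigma+C_0D(t_j)/N.
\end{equation}
Then, with $C$ depending also on $C_0$,
\[
 \frac1N\,\E\sup_{t\le NT}D(t)\le C\Big(\frac{\E D(0)}N+\E\sigma+\frac\lambda N+\frac\tau\lambda+\frac{\log\tau}{\sqrt\tau}\Big).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: barriers.} Define
\begin{align*}
 H^+(t,y)&=\min_{s\ge0,\,z\in\R}\Big\{\Hb(s,z)+\frac{(t-s)^2+(y-z)^2}{2\lambda}\Big\},\\
 H^-(t,y)&=\max_{s\ge0,\,z\in\R}\Big\{\Hb(s,z)-\frac{(t+\lambda-s)^2+(y-z)^2}{2\lambda}\Big\}.
\end{align*}
We have $-1\le\pa_t\Hb\le0$ and $0\le\pa_y\Hb\le1$. It follows that $|H^\pm-\Hb|\le\lambda$, and that every optimal point satisfies $t\le s\le t+\lambda$ and $|z-y|\le\lambda$.

Let $(s,z)$ be optimal for $H^\pm(t_{j+1},y)$, so that $s>0$. At $(s,z)$ a paraboloid touches $\Hb$, from below for the upper sign and from above for the lower sign. Let $(v,p)$ be its gradient there. Then $p\in[0,1]$, and the viscosity inequality reads
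\[
 \pm\big(v+F(a(s/N,z/N),p)\big)\ge0.
\]
Using $(s,z)$ as a competitor for $H^\pm(t_j,y')$ gives
\[
 \pm\big(H^\pm(t_j,y')-H^\pm(t_{j+1},y)+v\tau-p(y'-y)\big)\le\frac{\tau^2+(y'-y)^2}{2\lambda}.
\]
Write $\gamma=\gamma_{j,y}(p)$. Since $a$ is Lipschitz and $\tau\le\lambda$, the last two inequalities yield
\begin{equation}\label{eq:barrier}
 \pm\big(H^\pm(t_j,y')-H^\pm(t_{j+1},y)-\tau\gamma p(1-p)-p(y'-y)\big)\le\frac{\tau^2+(y'-y)^2}{2\lambda}+\frac{C\tau\lambda}N.
\end{equation}

\emph{Step 2: one time step.} Let $e_j^\pm(y)=\pm(h_{t_j}(y)-H^\pm(t_j,y))$, and let $e^*$ be the maximum of $e_j^\pm(y')$ over $|y'-y|\le25\tau^2$. Put
\[
 \kappa=C_1\Big(\frac\tau\lambda+\frac\lambda N\Big),\qquad A=H^\pm(t_{j+1},y)+\tau\gamma p(1-p)\pm(e^*+\tau\kappa).
\]
If $C_1$ is large, \eqref{eq:barrier} implies both \eqref{eq:parabola} and condition (a) of Lemma \ref{lem:block}. Then \eqref{eq:ratecond} gives condition (b), and so
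\begin{equation}\label{eq:step}
 e^\pm_{j+1}(y)\le\max_{|y'-y|\le25\tau^2}e_j^\pm(y')+\tau(\kappa+\sigma_j)+\zeta_{j,y}.
\end{equation}

\emph{Step 3: summation along paths.} Let $j_*=\lceil NT/\tau\rceil$. For each $j\le j_*$, choose a deterministic set $\Sigma_j$ of at most $CN$ sites that cuts $\Z$ into intervals on each of which $\Hb(t_j,\cdot)$ varies by at most $3$. Both $h$ and $\Hb$ are monotone in $y$, and their limits at $\pm\infty$ differ by at most $D(0)$. So it suffices to estimate their difference on $\Sigma_j$.

Let $G$ be the maximum of $\sum_{i<j}\zeta_{i,y_{i+1}}$ over all $j\le j_*$ and all paths $(y_1,\dots,y_j)$ with $y_j\in\Sigma_j$ and $|y_{i+1}-y_i|\le25\tau^2$. Iterating \eqref{eq:step} gives
\[
 D(t_j)\le D(0)+C\big(\lambda+N\kappa+N\sigma\big)+G+\frac{C_0\tau}N\sum_{i<j}D(t_i).
\]
There are at most $CN^2(51\tau^2)^{j_*}$ paths, and the variables along each path are independent. By Jensen's inequality,
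\[
 \E G\le\sqrt\tau\,\log\E e^{G/\sqrt\tau}\le C\sqrt\tau\,(\log N+j_*\log\tau)\le CN\frac{\log\tau}{\sqrt\tau}.
\]
The discrete Gr\"onwall inequality proves the claim at the times $t_j$. Since $h$ is monotone in time, $D(t)\le\max\{D(t_j),D(t_{j+1})\}+\tau$ in between.
\end{proof}

\subsection{Convergence to the entropy solution}
\begin{proof}[Proof of Theorem \ref{thm:nonlocal}]
Condition on the initial configuration. We may assume $\delta_N\le1$, since $\mathcal E_N(T)\le J(m+\delta_N)$ in any case. Then $n\le CN$. Let $H$ be the fixed point from Section \ref{sec:gwp}, with $a=\mathcal A[H]$, and choose $\tau=\lceil N^{1/2}\rceil$ and $\lambda=2N^{3/4}$.

Let $\Delta$ be the largest number of moves made by one car in one interval $(t_j,t_{j+1}]$ with $t_j\le NT$. Each of these numbers is stochastically dominated by a Poisson variable of mean $\tau$. Hence $\E\Delta\le\log\E e^\Delta\le C\tau$. For $t_j\le t\le t_{j+1}$ we have $0\le h_{t_j}-h_t\le\Delta$, and so $D(t)\le D(t_j)+\Delta+\tau$.

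Since $L=N$, the rate of car $i$ is $\frac1J\exp(-\mathcal W[M^N](x_i/N))$. By \eqref{eq:W} and Lemma \ref{lem:transfer},
\[
 \Big|r_t(\xi_i)-\frac1Je^{-a(t/N,\xi_i/N)}\Big|\le C\Big(\frac{D(t)+1}N+\delta_N\Big).
\]
As $a$ is Lipschitz, \eqref{eq:ratecond} holds with $\sigma=C(\delta_N+(\Delta+\tau)/N)$. Proposition \ref{prop:comparison} and Lemma \ref{lem:transfer} give the result.
\end{proof}

\section{The local hydrodynamic limit}\label{sec:local}

When $L\ll N$, the preceding argument bounds the error in the rates only by $CD/L$, which is too large for Gr\"onwall's inequality. We use the one-sided information \eqref{eq:parabola} instead.

\subsection{Regular markers}
\begin{proposition}\label{prop:regular}
Assume \eqref{A3}, and let $H$ be the height of the entropy solution of the local model. Let $2\le L\le N$, and suppose that for some $K\ge1$,
\begin{equation}\label{eq:regular}
 \Big|\sum_{l\le i}b_l-NB(i/N)\Big|\le JK\qquad\text{for all }i\le n.
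\end{equation}
Then
\[
 \frac1N\,\E\sup_{t\le NT}D(t)\le C\Big(\frac{\E D(0)}N+\frac KL+\sqrt{\frac LN}+\frac{\log L}{L^{1/3}}\Big).
\]
\end{proposition}
\begin{proof}
Take $\tau=\lceil L^{2/3}\rceil$ and $\lambda=\sqrt{NL}$, so that $\tau\le L\le\tau^2$ and $L\le\lambda\le N$. Put $R=\tau+K+L^2/\lambda$. Consider a calm block satisfying \eqref{eq:parabola}, and a contact $(t,y')$. These three conditions together give
\begin{equation}\label{eq:increment}
 \pm\big(h_t(y'+l)-h_t(y')-pl\big)\le CR,\qquad l=0,\dots,L.
\end{equation}

Let $i=h_t(y')$ be the car at $y'$, and let $\psi=\Psi(i/N)$. For real $0\le d\le L$, let $k=k(d)\le d$ be the number of cars in $(x_i,x_i+d]$, and set
\[
 l=\big\lfloor(d+b_{i+1}+\dots+b_{i+k})/J\big\rfloor\le L.
\]
By \eqref{eq:xi}, $h_t(y'+l)-h_t(y')=k$. By \eqref{eq:regular} and \eqref{A3},
\[
 |Jl-d-\psi k|\le C(K+L^2/N)\le CR.
\]
Insert these relations into \eqref{eq:increment}. Since $J-\psi p\ge1$, we obtain
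\[
 \pm\Big(k(d)-\frac{p}{J-\psi p}\,d\Big)\le CR.
\]
By \eqref{eq:layer},
\[
 \frac1L\sum_{i'>i}w\Big(\frac{x_{i'}-x_i}L\Big)=\frac1L\int_0^{w(0)}k(Lz(s))\,ds+O(1/L),\qquad \int_0^{w(0)}z(s)\,ds=\bar w.
\]
Integration in $s$ preserves the one-sided bound, and therefore
\[
 \pm\Big(r_t(y')-\frac1JS(\psi,p)\Big)\ge-\frac{CR}L.
\]
The block is calm, so $|i-\Hb(t_j,y)|\le D(t_j)+48\tau$. Hence $\psi$ differs from $a(t_j/N,y/N)$ by at most $C(D(t_j)+\tau)/N$. This proves \eqref{eq:ratecond} with $\sigma=CR/L$, and Proposition \ref{prop:comparison} applies.
\end{proof}

\subsection{Dependence on the markers}
The next lemma shows that changing one residue has a bounded effect for all time.

\begin{lemma}\label{lem:hamming}
Consider two automata with the same initial positions $(\xi_i)$, whose residues $b$ and $\hat b$ differ at $d$ labels. They can be coupled so that $\|h_t-\hat h_t\|\le d$ for all $t$.
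\end{lemma}
\begin{proof}
Attach the Poisson marks to the cars rather than to the sites, and use the same marks in both systems. Let $d_i=\#\{l>i:b_l\ne\hat b_l\}$. We claim that $\hat\xi_i\le\xi_i+d_i$ for all $i$ and $t$.

Suppose these inequalities hold just before a mark of car $i$, with equality at $i$. For $i'>i$, \eqref{eq:xi} gives
\[
 (\hat x_{i'}-\hat x_i)-(x_{i'}-x_i)\le-J(d_i-d_{i'})+\sum_{i<l\le i'}(b_l-\hat b_l)\le0.
\]
So every car ahead is at least as close in the second system. By \eqref{eq:w}, if car $i$ moves in the second system, it also moves in the first. This proves the claim. By symmetry $|\xi_i-\hat\xi_i|\le d$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:rough}
Assume \eqref{A4} and $\E D(0)=o(N)$, and let $L\to\infty$ with $L/N\to0$. Let $\hat\Psi$ be a Lipschitz marker, and let $\hat H$ be the height of the entropy solution of the local model for $(H_0,\hat\Psi)$. Then
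\[
 \limsup_{N\to\infty}\ \E\sup_{t\le NT,\ y\in\Z}\Big|\frac{h_t(y)}N-\hat H\Big(\frac tN,\frac yN\Big)\Big|\le\|\Psi-\hat\Psi\|_1.
\]
\end{proposition}
\begin{proof}
Fix $K$, and let $\hat B$ be the primitive of $\hat\Psi$ with $\hat B(0)=0$. In each complete group of labels $sK<i\le(s+1)K\le n$, change the residues one unit at a time until their sum equals
\[
 \lfloor N\hat B((s+1)K/N)\rfloor-\lfloor N\hat B(sK/N)\rfloor\in[0,(J-1)K].
\]
The new residues satisfy \eqref{eq:regular} for $\hat B$. Since $n\le Nm+D(0)$, the number of changed labels is at most
\[
 N\|\Psi^{N,K}-\hat\Psi\|_1+JD(0)+n/K.
\]
Keep the positions $\xi_i(0)$ unchanged. Apply Proposition \ref{prop:regular} to the new automaton and Lemma \ref{lem:hamming} to the pair. Then let $N\to\infty$, and finally $K\to\infty$.
\end{proof}

\subsection{General markers}
\begin{proof}[Proof of Theorem \ref{thm:gwp}(iii)]
For any $(H_0,\Psi)$, the configuration defined by
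\[
 h_0(y)=\lfloor NH_0(y/N)\rfloor,\qquad b_i=\lfloor NB(i/N)\rfloor-\lfloor NB((i-1)/N)\rfloor
\]
satisfies $D(0)\le1$ and \eqref{A4}. Suppose that $\Psi$ and $\hat\Psi$ are both Lipschitz. Applying Proposition \ref{prop:rough} to this configuration twice shows that the heights with the same initial value satisfy
\begin{equation}\label{eq:L1}
 \sup_{t\ge0}\|(H-\hat H)(t)\|\le\|\Psi-\hat\Psi\|_1.
\end{equation}

The data in (iii) all have initial height $H_0$. By \eqref{eq:L1}, their heights $H^\nu$ converge uniformly to some $H\in\mathcal H$ that does not depend on the approximation. By \eqref{eq:transfer}, $M^\nu$ and $Q^\nu$ converge as well. In view of Proposition \ref{prop:dict}, it remains to prove \eqref{eq:HJ} a.e., with $a=\Psi(H)$.

It suffices to consider a point $(t_0,\xi_0)$ where $H$ is differentiable and $y_0=H(t_0,\xi_0)\in(0,m)$ is a Lebesgue point of $\Psi$, because $\nabla H=0$ a.e.\ elsewhere. Let $\psi=\Psi(y_0)$ and $p=\pa_\xi H(t_0,\xi_0)$. Consider the backward cone with apex $(t_0+\eps,\xi_0)$ and base at time $t_0$. For large $\nu$, the values of $H^\nu$ in this cone lie in $I=[y_0-C\eps,y_0+C\eps]$.

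Choose a Lipschitz marker that equals $\Psi^\nu$ on $I$ and is within $\eps^2$ of the constant $\psi$ in $L^1((0,m)\setminus I)$. Restart from $H^\nu(t_0)$ with this marker. By the local form of \eqref{eq:CL} and Gr\"onwall's inequality, the solution is unchanged in the cone. Use \eqref{eq:L1} to replace this marker by the constant $\psi$. Then use the local form of \eqref{eq:CL} to replace $H^\nu(t_0)$ by the tangent line of $H(t_0)$ at $\xi_0$. Letting $\nu\to\infty$, we find
\[
 |H(t_0+\eps,\xi_0)-y_0+\eps F(\psi,p)|\le\int_I|\Psi-\psi|\,dy+o(\eps)=o(\eps).
\]
This is \eqref{eq:HJ} at $(t_0,\xi_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:transfer}, $\E D(0)=o(N)$. Apply Proposition \ref{prop:rough} with $\hat\Psi=\Psi^\nu$ and let $\nu\to\infty$. This gives $\E\sup_{t\le NT}D(t)=o(N)$ for the height of the admissible solution, and Lemma \ref{lem:transfer} proves the convergence. For $J=1$, condition \eqref{eq:regular} holds with $K=1$, and Proposition \ref{prop:regular} gives the rate.
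\end{proof}

\section{Failure of the first-order closure}\label{sec:fail}

Let $d$ be a geometric variable on $\{1,2,\dots\}$ with parameter $\rho$, and let $b=J\lceil d/J\rceil-d$ be its residue as in \eqref{eq:b}. The variable $\lceil d/J\rceil$ is geometric with parameter $1-(1-\rho)^J$, so $\E b=\psi_*(\rho)$. For $\rho<1$, the probability of $b=j$ is proportional to $(1-\rho)^{-j}$ for $0\le j<J$. Hence $\psi_*$ is strictly increasing when $J\ge2$.

\begin{proof}[Proof of Theorem \ref{thm:fail}(i)]
Doob's inequality gives $\E\|M_0^N-M_0\|^2\le C/N$. By independence,
\[
 \E[b_{i+1}\mid x_1,\dots,x_i]=\phi_N(x_i)\qquad(1\le i\le n)
\]
for a deterministic function $\phi_N$ with values in $[0,J-1]$. At a Lebesgue point $x$ of $\rho_0$, the occupation probabilities of any fixed number of sites after $\lceil Nx\rceil$ tend to $\rho_0(x)$. If $\rho_0(x)>0$, it follows that $\phi_N(\lceil Nx\rceil)\to\psi_*(\rho_0(x))$. So for a Lipschitz marker $\hat\Psi$, dominated convergence gives
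\[
 \frac1N\,\E\sum_{i\le n}\big|\phi_N(x_i)-\hat\Psi(M_0(x_i/N))\big|\to\int|\psi_*(\rho_0)-\hat\Psi(M_0)|\,\rho_0\,dx=\|\Psi-\hat\Psi\|_1.
\]
Here $M_0(x_i/N)$ can be replaced by $i/N$, since they differ by at most $\|M_0^N-M_0\|$.

The variables $b_{i+1}-\phi_N(x_i)$, set to zero for $i>n$, are bounded martingale differences. Given that a group of $K$ labels is reached, their sum over it has mean absolute value at most $C\sqrt K$. Therefore
\[
 \limsup_{N\to\infty}\E\|\Psi^{N,K}-\Psi\|_1\le2\|\Psi-\hat\Psi\|_1+CK^{-1/2}.
\]
Since $\hat\Psi$ is arbitrary, \eqref{A4} follows. Finally,
\[
 \|Q_0^N-Q_0\|\le\|\Psi^{N,K}-\Psi\|_1+J\|M_0^N-M_0\|+CK/N,
\]
and so $\E\,\delta_N\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}(ii)]
By part (i) and Theorem \ref{thm:nonlocal}, the limit is the entropy solution $(\rho,q)$ with $\psi_0=\psi_*(\rho_0)$. Suppose that $\rho$ also solves \eqref{eq:first} on $(0,T)\times\R$. The difference of the two fluxes is integrable and independent of $x$, so it vanishes. Thus $1-\theta=(1-\rho)^J$ wherever $\rho>0$, that is,
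\begin{equation}\label{eq:closure}
 \Psi(M)=\psi_*(\rho)\qquad\text{a.e.\ on }\{\rho>0\}.
\end{equation}

Let $x_*$ be the rightmost maximum point of $\rho_0$. By Lemma \ref{lem:scalar}, $\rho\ge\theta/J>0$ a.e.\ in a small rectangle $[0,\eps)\times(x_*-\eps,x_*+\eps)$. After shrinking it, $Y=M_0^{-1}(M)$ is well defined and Lipschitz there, and $\Psi(M)=\psi_*(\rho_0(Y))$. Since $\psi_*$ is injective, \eqref{eq:closure} forces $\rho=\rho_0(Y)$. Consequently
\[
 \pa_xY=1,\qquad \pa_tY=-u.
\]
It follows that $u=(1-\rho_0(Y))^Je^{-\rhob}$ is continuous and independent of $x$ in the rectangle. In particular, $u_0=(1-\rho_0)^Je^{-\rhob_0}$ is constant near $x_*$.

On the other hand, $\rho_0(x)<\rho_0(x_*)$ for every $x>x_*$. By \eqref{eq:layer}, with $\rho_0(\infty)=0$,
\[
 \rhob_0{}'(x_*)=\int_0^{w(0)}\big(\rho_0(x_*+z(s))-\rho_0(x_*)\big)\,ds.
\]
This is negative unless $w=0$ a.e., in which case $\rhob_0\equiv0$. In both cases $u_0(x)>u_0(x_*)$ for $x$ slightly larger than $x_*$, a contradiction.
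\end{proof}

\appendix
\section{The block estimate}

We prove Lemma \ref{lem:block}. By translation, take $j=0$ and $y=0$. Replacing $\gamma$ by $\gamma\mp\sigma$, truncated to $[0,1]$, we may assume $\sigma=0$. Let $W=[-24\tau,24\tau]\cap\Z$.

A \emph{chain} of length $k$ from a site $y_1$ is a sequence of marks at times $\tau\ge s_1>\dots>s_k>0$ and sites $y_1,\dots,y_k$ with $|y_{l+1}-y_l|\le1$. The expected number of such chains is at most $(3\tau)^k/k!$, which is at most $e^{-24\tau}$ for $k=24\tau$. Let $\mathcal G$ be the event that no chain of length $24\tau$ starts in $[-25\tau^2,25\tau^2]$. Then $\mathbb P(\mathcal G^c)\le C\tau^2e^{-24\tau}$. On $\mathcal G$ each of these sites has fewer than $24\tau$ marks, so the block is calm.

\smallskip
\emph{Step 1: order preservation.} Let $g$ and $\hat g$ be integer-valued heights of two exclusion processes driven by the same marks, with $g_0\le\hat g_0$ on $W$. Suppose that the rate of $g$ is at least that of $\hat g$ at each site of $W$ where the two heights agree and both are active. We claim that $g_\tau(0)\le\hat g_\tau(0)$ on $\mathcal G$.

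Consider the first time the order fails at a site of $W$. Just before it the two heights agree there, and then $\hat g$ drops while $g$ does not. If the order held at both neighbors, the site would be active for $g$ as well, and $g$ would drop. So the order failed earlier at a neighbor. Starting from the origin and repeating this argument produces a chain of length $24\tau$, which is impossible on $\mathcal G$.

\smallskip
\emph{Step 2: constant rates.} Let $g^{p,\gamma}$ be the process with constant rate $\gamma$ and initial height $\lfloor py\rfloor$. Put $Z^{p,\gamma}=|g^{p,\gamma}_\tau(0)+\tau\gamma p(1-p)|$. We claim that, uniformly in $p$ and $\gamma$,
\begin{equation}\label{eq:moment}
 \E\big[e^{Z^{p,\gamma}/\sqrt\tau}\mathbf 1_{\mathcal G}\big]\le C.
\end{equation}
Let $g$ be the process with rate $\gamma$, with $g_0(0)=0$, whose initial increments are independent Bernoulli$(p)$ variables. This law of the increments is stationary \cite{Li}. By Step 1, on $\mathcal G$,
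\[
 |g^{p,\gamma}_\tau(0)-g_\tau(0)|\le1+\max_{y\in W}|g_0(y)-py|.
\]
Let $R_t=\frac1\tau\sum_{y=1}^\tau(g_t(y)-g_t(0)-py)$, and let $V_t$ be the number of active sites in $\{1,\dots,\tau\}$. The number of drops at these sites up to time $t$ is $\gamma\int_0^tV_s\,ds+\mathcal M_t$, where $\mathcal M$ is a martingale. Hence
\[
 g_\tau(0)+\tau\gamma p(1-p)=R_0-R_\tau-\frac\gamma\tau\int_0^\tau\big(V_s-\tau p(1-p)\big)\,ds-\frac{\mathcal M_\tau}\tau.
\]
Each term $Y$ on the right sides of the last two displays satisfies $\E e^{c|Y|/\sqrt\tau}\le C(c)$ for every $c>0$. For the maximum and for $R_0,R_\tau$, this follows from stationarity and the inequalities of Hoeffding and Doob. For the integral, use Jensen's inequality in time, and Hoeffding's inequality on the even and odd sites separately. For the last term, $V_s\le\tau$ gives $\E e^{\beta\mathcal M_\tau}\le\exp(\tau^2(e^\beta-1-\beta))$, and we take $\beta=\pm c\tau^{-3/2}$. H\"older's inequality now proves \eqref{eq:moment}.

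\smallskip
\emph{Step 3: conclusion.} Let $\mathcal N$ be the number of marks of the origin up to time $\tau$, and let $P=\tau^{-1}\Z\cap[0,1]$. Define
\[
 \zeta=30+\max_{p,\gamma\in P}Z^{p,\gamma}\quad\text{on }\mathcal G,\qquad \zeta=\tau+\mathcal N\quad\text{on }\mathcal G^c.
\]
By \eqref{eq:moment} and the Cauchy-Schwarz inequality on $\mathcal G^c$, we have $\E e^{\zeta/\sqrt\tau}\le C\tau^2$. On $\mathcal G^c$ the conclusion of the lemma follows from (a) and $h_0(0)-\mathcal N\le h_\tau(0)\le h_0(0)$.

On $\mathcal G$, choose $p',\gamma'\in P$ within $1/\tau$ of $p,\gamma$, with $\pm(\gamma-\gamma')\ge0$. Set
\[
 \hat g=\lfloor A\rfloor\pm26+g^{p',\gamma'}.
\]
On $W$ we have $\pm(\hat g_0-\ell)\ge0$, and hence $\pm(\hat g_t-\ell)\ge-24\tau$ for $t\le\tau$. So every occupied site of $W$ where $h=\hat g$ is a contact, and (b) gives $\pm(r-\gamma')\ge0$ there. By (a) and Step 1, $\pm(h_\tau(0)-\hat g_\tau(0))\le0$. Since $\tau|\gamma p(1-p)-\gamma'p'(1-p')|\le2$, we conclude that
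\[
 \pm\big(h_\tau(0)-A+\tau\gamma p(1-p)\big)\le29+Z^{p',\gamma'}\le\zeta.
\]
This proves Lemma \ref{lem:block}. \qed

\end{document}
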